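\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\EWA}{\hat\beta^{\rm EWA}}

\title{On the Oracle Inequality for Exponential Weights with the Laplace Prior:
a Proof by Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalalyan, Grappin and Paris showed that the exponentially weighted aggregate (EWA) with the
Laplace prior obeys the sharp oracle inequality of the lasso up to an additive term $2p\tau$,
where $p$ is the dimension and $\tau$ the temperature. We give a short, self-contained proof of
this theorem with the same constants. It rests on one affine change of variables, the contraction
of $\R^p$ towards the oracle, and uses no gradient, subgradient or integration by parts. The
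argument bounds an exponential moment of the loss under the pseudo-posterior. Jensen's inequality
then gives the oracle inequality. Markov's inequality gives a stronger form of the companion
concentration theorem, whose original proof needed the Bobkov--Madiman inequality. The same
argument covers the nuclear-norm prior.

\medskip\noindent
\textit{MSC:} Primary 62J05; secondary 62H12.\\
\textit{Keywords:} exponential weights, Bayesian lasso, oracle inequality, sparsity, trace regression.
\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{model}
y=X\beta^\star+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_n),
\end{equation}
where $X$ is a deterministic $n\times p$ matrix and $\beta^\star\in\R^p$ is unknown. A candidate
vector $u$ is judged by its prediction loss $\ell_n(u,\beta^\star)=\frac1n\|X(u-\beta^\star)\|_2^2$.
Given $\lambda>0$ and a temperature $\tau>0$, the potential, the pseudo-posterior density and the
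EWA with the Laplace prior are
\begin{equation}\label{EWA}
V_n(u)=\frac1{2n}\|y-Xu\|_2^2+\lambda\|u\|_1,\qquad
\hat\pi_n(u)\propto e^{-V_n(u)/\tau},\qquad
\EWA=\int u\,\hat\pi_n(u)\,du .
\end{equation}

Minimising $V_n$ gives the lasso, for which oracle inequalities with leading constant one were
obtained by \citet{KLT}, \citet{SZ} and \citet{DHL}. The choice $\tau=\sigma^2/n$ gives the
Bayesian lasso, whose posterior can contract too slowly \citep{CSV}. The main theorem of
\citet{DGP}, henceforth DGP,\footnote{Statement numbers refer to the preprint arXiv:1611.08483.}
links these two cases: at every temperature, $\EWA$ satisfies the bound known for the lasso,
increased by $2p\tau$.

The proof in DGP starts from a first-order strong convexity inequality, valid wherever $V_n$ is
differentiable. This is averaged over $\hat\pi_n$ by means of two integration-by-parts identities
for the nonsmooth density. A variance decomposition then leads from the average of $V_n$ to its
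value at $\EWA$, and the usual lasso estimates finish the argument. To treat a random draw from
$\hat\pi_n$, DGP give a further argument based on the concentration theorem of \citet{BM}.
The closest later work that we know of is \citep{LFC}. It extends the oracle inequality to general
losses and penalties by subdifferential calculus, with a key step proved by Moreau--Yosida
regularisation.

We show that nothing has to be differentiated. Fix a vector $\bar\beta$, which plays the role of
the oracle, and for $t\in(0,1)$ move each point $u$ to $u_t=(1-t)u+t\bar\beta$. This map multiplies
volumes by $(1-t)^p$, so
\begin{equation}\label{key}
\int e^{\{V_n(u)-V_n(u_t)\}/\tau}\,\hat\pi_n(u)\,du=\int\hat\pi_n(u_t)\,du=(1-t)^{-p}.
\end{equation}
If $u$ predicts much worse than $\bar\beta$, the move lowers the potential by an amount at least
proportional to the excess loss. Identity \eqref{key} therefore leaves little mass for such points.
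It controls the mean and the tails of $\hat\pi_n$ at once.

The ingredients are classical. Shrinking towards a comparator and comparing volumes is the device
by which \citet{BK} and \citet{HAK} bound the regret of continuous exponential weights. Similar
rescalings are common in the theory of log-concave densities; see \citep{FMW} and
Remark~\ref{rem:fra}. Formal differentiation of \eqref{key} at $t=0$ gives
$\int(u-\bar\beta)^\top\nabla V_n(u)\,\hat\pi_n(u)\,du=p\tau$, which is the relation exploited by
DGP. The cone estimate \eqref{cone} and the Gaussian union bound are standard for the lasso and also
appear in DGP; we prove both again. Our contribution is the observation that \eqref{key}, combined
with the cone estimate at every point $u$, replaces all the remaining steps at no cost in the constants.

Section~\ref{sec:not} fixes notation. Sections~\ref{sec:risk}, \ref{sec:post} and \ref{sec:matrix}
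state the results for the mean, for a random draw and for matrices, and Section~\ref{sec:concl}
concludes. The proofs are in Section~\ref{sec:proofs}. That of the main theorem is entirely
contained in Section~\ref{sec:main}.

\section{Notation}\label{sec:not}

The columns of $X$ are $x^1,\dots,x^p$, and $[p]=\{1,\dots,p\}$. We put
$\|u\|_X=n^{-1/2}\|Xu\|_2$ and abbreviate $\ell(u)=\ell_n(u,\beta^\star)=\|u-\beta^\star\|_X^2$.
For $J\subset[p]$, the vector $u_J$ agrees with $u$ on $J$ and vanishes elsewhere, so that
$u=u_J+u_{J^c}$. Integrals are over the whole space. Since $V_n(u)\ge\lambda\|u\|_1$, the density
$\hat\pi_n$ is well defined and has moments of all orders.

For $c>0$, the compatibility factor is
\begin{equation}\label{kappa}
\kappa_{J,c}=\inf_{h:\ \|h_{J^c}\|_1<c\|h_J\|_1}\
\frac{c^2|J|\,\|h\|_X^2}{(c\|h_J\|_1-\|h_{J^c}\|_1)^2}.
\end{equation}
The ratio $|J|/\kappa_{J,c}$ is read as $0$ for $J=\varnothing$. Sets with $\kappa_{J,c}=0$ contribute
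$+\infty$ to the infima below and are discarded from now on. The definition gives
\begin{equation}\label{compat}
c\|h_J\|_1-\|h_{J^c}\|_1\le c\,(|J|/\kappa_{J,c})^{1/2}\,\|h\|_X\qquad\text{for all }h\in\R^p,
\end{equation}
because the left-hand side is nonpositive outside the cone in \eqref{kappa}. With each pair
$\bar\beta\in\R^p$, $J\subset[p]$ we associate the approximation and estimation terms
\begin{equation}\label{AR}
A=\ell(\bar\beta)+4\lambda\|\bar\beta_{J^c}\|_1,\qquad R=\frac{9\lambda^2|J|}{4\kappa_{J,3}}.
\end{equation}
Finally, $\mathcal E$ denotes the event $\{\|X^\top\xi\|_\infty\le n\lambda/2\}$.

\section{Risk bound for the pseudo-posterior mean}\label{sec:risk}

Here is the theorem to be proved, with its original hypotheses and constants.

\begin{theorem}[DGP, Theorem 1]\label{th:main}
In model \eqref{model}, let $\|x^j\|_2^2\le n$ for all $j\in[p]$, let $\delta\in(0,1)$ and let
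$\lambda\ge2\sigma\{\frac2n\log(p/\delta)\}^{1/2}$. For every $\tau>0$, the estimator \eqref{EWA}
satisfies, with probability at least $1-\delta$,
\begin{equation}\label{SOI}
\ell_n(\EWA,\beta^\star)\le\inf_{\bar\beta\in\R^p,\ J\subset[p]}
\Big\{\ell_n(\bar\beta,\beta^\star)+4\lambda\|\bar\beta_{J^c}\|_1
+\frac{9\lambda^2|J|}{4\kappa_{J,3}}\Big\}+2p\tau .
\end{equation}
\end{theorem}

We obtain it by applying Jensen's inequality to the following bound.

\begin{prop}\label{prop}
On the event $\mathcal E$, for all $\bar\beta\in\R^p$, $J\subset[p]$ and $t\in(0,1)$,
\begin{equation}\label{mgf}
\int\exp\Big\{\frac t{2\tau}\Big(\ell(u)-A-\frac R{1-t}\Big)\Big\}\,\hat\pi_n(u)\,du\le(1-t)^{-p}.
\end{equation}
\end{prop}

The proposition also explains the form of \eqref{SOI}. Let $W$ be a noncentral $\chi^2$ variable
with $2p$ degrees of freedom and noncentrality $R/\tau$. Then \eqref{mgf} says precisely that
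$\int e^{s\ell}\,\hat\pi_n\le\mathbb E\,e^{s(A+\tau W)}$ for $0<s<1/(2\tau)$, and the mean of
$A+\tau W$ is $A+R+2p\tau$.

DGP also record a refinement of Theorem~\ref{th:main}. Put $G(u)=\|u\|_X^2+\lambda\|u\|_1$ and
$H(\tau)=p\tau-\int G\,\hat\pi_n+G(\EWA)$, which is at most $p\tau$ by convexity. If $\gamma>1$ and
$\|X^\top\xi\|_\infty\le n\lambda/\gamma$, then
\begin{equation}\label{SOI2}
\ell(\EWA)\le\inf_{\bar\beta,J}\{A+R_\gamma\}+2H(\tau),\qquad
R_\gamma=\frac{\lambda^2(\gamma+1)^2|J|}{\gamma^2\kappa_{J,(\gamma+1)/(\gamma-1)}}.
\end{equation}
Our proof of Theorem~\ref{th:main} does not pass through \eqref{SOI2}, but
Section~\ref{sec:H} recovers it from \eqref{key} as well.

\section{Concentration of the pseudo-posterior}\label{sec:post}

Applying Markov's inequality to \eqref{mgf}, instead of Jensen's, bounds the loss of a single draw
from $\hat\pi_n$.

\begin{theorem}\label{th:post}
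Under the hypotheses of Theorem~\ref{th:main}, with probability at least $1-\delta$, for all
$t\in(0,1)$ and $z>0$,
\begin{equation}\label{conc}
\hat\pi_n\Big(u:\ \ell(u)\le\inf_{\bar\beta,J}\Big\{A+\frac R{1-t}\Big\}
+\frac{2\tau}t\Big(z+p\log\frac1{1-t}\Big)\Big)\ge1-e^{-z}.
\end{equation}
\end{theorem}

For $t=1/2$ and $z=p$, since $4(1+\log2)<7$, we get
\begin{equation}\label{conc2}
\hat\pi_n\Big(u:\ \ell(u)\le\inf_{\bar\beta,J}\Big\{\ell(\bar\beta)+4\lambda\|\bar\beta_{J^c}\|_1
+\frac{9\lambda^2|J|}{2\kappa_{J,3}}\Big\}+7p\tau\Big)\ge1-e^{-p}.
\end{equation}
This implies Theorem~2 of DGP, which has $8p\tau$ in place of $7p\tau$ and $2e^{-\sqrt p/16}$ in
place of $e^{-p}$. An exponent linear in $p$ could also be reached by inserting into their proof
the sharp form of the Bobkov--Madiman inequality due to \citet{FMW}. The present proof needs
neither version of that inequality.

\section{Oracle inequality in trace regression}\label{sec:matrix}

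Now let $y_i=\langle X_i,B^\star\rangle+\xi_i$ for $i\in[n]$, where the $X_i$ and $B^\star$ are
deterministic $m_1\times m_2$ matrices, $\langle U,U'\rangle={\rm Tr}(U^\top U')$ and
$\xi\sim\mathcal N(0,\sigma^2I_n)$. Write $\|\cdot\|_1$ for the nuclear norm and $\|\cdot\|$ for the
operator norm, and put
\[
\|U\|_X^2=\frac1n\sum_{i=1}^n\langle X_i,U\rangle^2,\qquad
v_X^2=\Big\|\frac1n\sum_{i=1}^nX_iX_i^\top\Big\|\vee\Big\|\frac1n\sum_{i=1}^nX_i^\top X_i\Big\|.
\]
The loss is $\ell(U)=\|U-B^\star\|_X^2$. The potential
$V_n(U)=\frac1{2n}\sum_i(y_i-\langle X_i,U\rangle)^2+\lambda\|U\|_1$ defines $\hat\pi_n$ and its
mean $\hat B^{\rm EWA}$ as in \eqref{EWA}.

Take a matrix $\bar B$, a singular value decomposition of it, and $J\subset[{\rm rank}(\bar B)]$.
Let $\Pi_1$ (resp.\ $\Pi_2$) be the orthogonal projector onto the orthogonal complement of the left
(resp.\ right) singular vectors indexed by $J$. Set $U_{J^c}=\Pi_1U\Pi_2$ and $U_J=U-U_{J^c}$. With
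this notation, \eqref{kappa} defines the matrix compatibility factor $\kappa_{\bar B,J,c}$ of DGP.

\begin{theorem}\label{th:matrix}
Let $\delta\in(0,1)$ and $\lambda\ge2\sigma v_X\{\frac2n\log((m_1+m_2)/\delta)\}^{1/2}$. With
probability at least $1-\delta$,
\[
\ell(\hat B^{\rm EWA})\le\inf_{\bar B,J}\Big\{\ell(\bar B)+4\lambda\|\bar B_{J^c}\|_1
+\frac{9\lambda^2|J|}{4\kappa_{\bar B,J,3}}\Big\}+2m_1m_2\tau,
\]
and \eqref{conc} and \eqref{conc2} hold with $\bar B$, $\kappa_{\bar B,J,3}$, $m_1m_2$ in place of
$\bar\beta$, $\kappa_{J,3}$, $p$.
\end{theorem}

The first assertion is Theorem~3 of DGP. The second strengthens the bound established in the proof
of their Theorem~4.\footnote{That proof yields the constant $9/2$, as in \eqref{conc2}, whereas the
statement in the preprint displays $9/4$. We do not claim the constant $9/4$ for a random draw.}

\section{Conclusions}\label{sec:concl}

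The term $2p\tau$ that separates the risk bound of the EWA from that of the lasso comes from the
Jacobian of a contraction towards the oracle. Working with the contraction itself, rather than with
its derivative, makes the nonsmoothness of the penalty irrelevant. It also reduces the results for
the mean and for a random draw, for vectors and for matrices, to the single inequality \eqref{mgf}.
The law of the noise enters only through the probability of $\mathcal E$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop} and of Theorem~\ref{th:main}}\label{sec:main}

\begin{proof}[Proof of Proposition~\ref{prop}]
Expanding the square in \eqref{EWA} gives $2V_n=\ell+P+{\rm const}$, where
\[
P(u)=2\lambda\|u\|_1-\tfrac2n\,\xi^\top Xu
\]
is convex. Let $u\in\R^p$ and $h=u-\bar\beta$. Since
$u=(\bar\beta_J+h_{J^c})+\bar\beta_{J^c}+h_J$ and
$\|\bar\beta_J+h_{J^c}\|_1=\|\bar\beta_J\|_1+\|h_{J^c}\|_1$, the triangle inequality gives
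\begin{equation}\label{tri}
\|\bar\beta\|_1-\|u\|_1\le2\|\bar\beta_{J^c}\|_1+\|h_J\|_1-\|h_{J^c}\|_1 .
\end{equation}
On $\mathcal E$ we have $\frac2n\xi^\top Xh\le\lambda\|h_J\|_1+\lambda\|h_{J^c}\|_1$. Hence, by
\eqref{tri} and \eqref{compat},
\begin{equation}\label{cone}
P(\bar\beta)-P(u)\le4\lambda\|\bar\beta_{J^c}\|_1+\lambda\big(3\|h_J\|_1-\|h_{J^c}\|_1\big)
\le4\lambda\|\bar\beta_{J^c}\|_1+2\sqrt R\,\|h\|_X .
\end{equation}
As $\ell$ is quadratic and $P$ is convex, the point $u_t=(1-t)u+t\bar\beta$ satisfies
\[
\ell(u_t)=(1-t)\ell(u)+t\ell(\bar\beta)-t(1-t)\|h\|_X^2,\qquad
P(u_t)\le(1-t)P(u)+tP(\bar\beta).
\]
Adding these relations, then using \eqref{cone} and completing the square, we find
\begin{align}
\frac2t\{V_n(u)-V_n(u_t)\}
&\ge\ell(u)-\ell(\bar\beta)+P(u)-P(\bar\beta)+(1-t)\|h\|_X^2\label{chord}\\
&\ge\ell(u)-A-2\sqrt R\,\|h\|_X+(1-t)\|h\|_X^2
\ \ge\ \ell(u)-A-\frac R{1-t}.\label{drop}
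\end{align}
The integral in \eqref{mgf} is therefore at most
\[
\int e^{\{V_n(u)-V_n(u_t)\}/\tau}\,\hat\pi_n(u)\,du
=\int\hat\pi_n\big((1-t)u+t\bar\beta\big)\,du=(1-t)^{-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The exponential in \eqref{mgf} is a convex function of $u$, and $\EWA$ is the mean of $\hat\pi_n$.
On $\mathcal E$, Jensen's inequality thus gives
\begin{equation}\label{jensen}
\ell(\EWA)\le A+\frac R{1-t}+\frac{2p\tau}t\log\frac1{1-t}.
\end{equation}
Letting $t\downarrow0$ and taking the infimum over $(\bar\beta,J)$ proves \eqref{SOI} on $\mathcal E$.

Each $\xi^\top x^j$ is a centred Gaussian variable of variance at most $n\sigma^2$. A standard
Gaussian variable $Z$ satisfies $\mathbf P(|Z|>z)\le e^{-z^2/2}$ for $z\ge0$, because its density
obeys $\phi(z+s)\le e^{-z^2/2}\phi(s)$ for $s\ge0$. The union bound gives
$\mathbf P(\mathcal E^c)\le p\,e^{-n\lambda^2/(8\sigma^2)}\le\delta$.
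\end{proof}

\begin{rem}\label{rem:fra}
It matters that the whole density is contracted, and not only its mean. The inequality of
\citet{Fra} for log-concave densities reads here $V_n(\EWA)\le\min V_n+p\tau$. Combined with
\eqref{drop} at the single point $u=\EWA$, it gives \eqref{jensen} with the larger last term
$2p\tau/t$. One can then no longer let $t\downarrow0$, and the constants of \eqref{SOI} are lost.
\end{rem}

\subsection{Proof of Theorem~\ref{th:post}}

Work on $\mathcal E$ and fix $t$ and $z$. By \eqref{mgf} and Markov's inequality, for each pair
$(\bar\beta,J)$ the set
\[
\Big\{u:\ \ell(u)>A+\frac R{1-t}+\frac{2\tau}t\Big(z+p\log\frac1{1-t}\Big)\Big\}
\]
has $\hat\pi_n$-measure at most $e^{-z}$. Choose a sequence of pairs along which $A+R/(1-t)$ is
nonincreasing and tends to its infimum. The corresponding sets increase to the complement of the set
in \eqref{conc}, so this complement also has measure at most $e^{-z}$.\qed

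\subsection{Proof of the refinement \eqref{SOI2}}\label{sec:H}

Keep the notation of Section~\ref{sec:main} and put
$D(u)=\ell(u)-\ell(\bar\beta)+P(u)-P(\bar\beta)+\|h\|_X^2$. Inequality \eqref{chord} does not use
$\mathcal E$, and its right-hand side is $D(u)-t\|h\|_X^2$. Inserting it into \eqref{key} and applying
Jensen's inequality to the exponential function gives
\[
\int\big(D(u)-t\|u-\bar\beta\|_X^2\big)\,\hat\pi_n(u)\,du\le\frac{2p\tau}t\log\frac1{1-t}.
\]
Letting $t\downarrow0$, we get $\int D\,\hat\pi_n\le2p\tau$. The function $D-2G$ is affine, so
\[
D(\EWA)=\int(D-2G)\,\hat\pi_n+2G(\EWA)\le2H(\tau).
\]
Now let $\|X^\top\xi\|_\infty\le n\lambda/\gamma$ and $c=(\gamma+1)/(\gamma-1)$. By \eqref{tri} and
\eqref{compat},
\[
P(\bar\beta)-P(u)-4\lambda\|\bar\beta_{J^c}\|_1
\le\frac{2\lambda(\gamma-1)}\gamma\big(c\|h_J\|_1-\|h_{J^c}\|_1\big)\le2\sqrt{R_\gamma}\,\|h\|_X .
\]
Hence $D(u)\ge\ell(u)-A-R_\gamma$ for every $u$, and the choice $u=\EWA$ proves \eqref{SOI2}.\qed

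\subsection{Proof of Theorem~\ref{th:matrix}}

Identify the $m_1\times m_2$ matrices with $\R^p$, where $p=m_1m_2$. Put $S=\sum_i\xi_iX_i$ and
$\mathcal E=\{\|S\|\le n\lambda/2\}$, so that $P(U)=2\lambda\|U\|_1-\frac2n\langle S,U\rangle$.
Besides \eqref{compat} and the fact that $\|\cdot\|_1$ is a norm, the proof of
Proposition~\ref{prop} used two properties. For a matrix $\Delta$ in the role of $h$, they read
\[
\tfrac2n\langle S,\Delta\rangle\le\lambda\|\Delta\|_1\ \text{ on }\mathcal E,\qquad
\|\bar B_J+\Delta_{J^c}\|_1=\|\bar B_J\|_1+\|\Delta_{J^c}\|_1 .
\]
The first is the duality between the operator and nuclear norms. For the second, $\bar B_J$ is the
part of the singular value decomposition of $\bar B$ indexed by $J$. Its column and row spaces are
orthogonal to those of $\Delta_{J^c}=\Pi_1\Delta\Pi_2$, so the nonzero singular values of the sum are
those of the two summands taken together. Thus \eqref{mgf} holds on $\mathcal E$, and so do its
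consequences by Jensen's and Markov's inequalities.

To bound $\mathbf P(\mathcal E^c)$ we use, as DGP do, Theorem~4.1.1 of \citet{Tropp}. It states
that, for independent standard Gaussian variables $g_1,\dots,g_n$ and every $s\ge0$,
\[
\mathbf P\Big(\Big\|\sum_{i=1}^ng_iX_i\Big\|\ge s\Big)\le(m_1+m_2)\,e^{-s^2/(2nv_X^2)}.
\]
The choice $s=n\lambda/(2\sigma)$ gives $\mathbf P(\mathcal E^c)\le\delta$.\qed

\end{document}
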